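\documentclass[reqno,english]{smfart}
\usepackage[english]{babel}
\usepackage{smfthm}
\usepackage{amssymb}
\NumberTheoremsIn{subsection}

\title[Regularity on a symmetric pair]{A short proof of the regularity of
invariant holonomic systems on a symmetric pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\alttitle{Une preuve courte de la r\'egularit\'e des syst\`emes holonomes
invariants sur une paire sym\'etrique}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CaD}{{\mathcal D}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\CM}{{\mathcal M}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\kg}{{\mathfrak g}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\km}{{\mathfrak m}}
\newcommand{\kn}{{\mathfrak n}}
\newcommand{\kp}{{\mathfrak p}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ad}{ad}
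\DeclareMathOperator{\gr}{gr}

\begin{document}
\frontmatter

\begin{abstract}
Sekiguchi conjectured, and Laurent proved by microlocal methods, that
the system of invariant eigendistributions of a symmetric pair is
regular holonomic. We give a short proof. The method of Frobenius,
applied to the Euler vector field, shows that the system is a quotient
of a sum of homogeneous systems, and these are regular by Fourier
transform.
\end{abstract}

\begin{altabstract}
Sekiguchi a conjectur\'e, et Laurent a d\'emontr\'e par des m\'ethodes
microlocales, que le syst\`eme des distributions propres invariantes
d'une paire sym\'etrique est holonome r\'egulier. Nous en donnons une
preuve courte. La m\'ethode de Frobenius, appliqu\'ee au champ d'Euler,
montre que ce syst\`eme est quotient d'une somme de syst\`emes
homog\`enes, dont la r\'egularit\'e s'obtient par transformation de Fourier.
\end{altabstract}

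\maketitle
\mainmatter

\section*{Introduction}

Harish-Chandra's study of the characters of a semisimple group
\cite{HC} leads to a system of differential equations on its Lie
algebra. The equations say that a distribution is invariant and is an
eigenvector of the invariant operators with constant coefficients.
Hotta and Kashiwara \cite{HK} showed that this system is regular
holonomic.

The same equations make sense on the odd part $\kp$ of a symmetric pair
$\kg=\kk\oplus\kp$. Each ideal $F$ of finite codimension in $S(\kp)^K$
gives an analytic $\CaD$-module $\CM_F$. Sekiguchi \cite{SEKI}
conjectured its regularity, and Laurent \cite{LAU} proved it for all
symmetric pairs. He starts from his description of regularity by
microcharacteristic varieties and extends it to weighted
$V$-filtrations. He then argues by induction on $\dim\kg$ and on the
nilpotent orbits, with transversal slices. We know of no other proof,
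and it is the one quoted in the later study \cite{BNS} of these modules.
The regularity theorems of Ginzburg \cite{GIN1} and Li \cite{LI} concern
different systems, which live on homogeneous spaces.

When $F$ is a homogeneous ideal, a quicker method is available
\cite{HK,HOT}. The Fourier transform of the system is equivariant and is
supported by finitely many orbits, so it is regular, and a theorem of
Brylinski \cite{BRY} carries the regularity back. Homogeneity is
essential for this last step (remark \ref{rem:fourier}).

The purpose of this paper is to reduce the general case to the
homogeneous one by a change of generators. The invariant sections of the
algebraic system form a finite module over the invariant polynomials, so
the Euler field $E$ acts on them through a Fuchsian system. Solving this
system by power series, we obtain generators of $\CM_F$ which are finite
under $E$. The invariant operators of large degree must kill these
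generators, because they lower the eigenvalues of $E$, and these
eigenvalues are bounded below. The proof uses neither microlocalization,
nor slices, nor reduction to smaller pairs, and no result of \cite{LAU}.

The idea of taking $E$-finite vectors after a completion, with the
argument on eigenvalues, comes from the Jacquet functor of rational
Cherednik algebras, see Ginzburg \cite{GIN2} and Bezrukavnikov--Etingof
\cite[theorem 2.3, proposition 2.4]{BE}. There the completion is formal.
Here the series converge on the whole space, and this is what gives
regularity at every point. The finiteness of the invariant sections is
an instance of Hilbert's argument on the null cone.

The first section establishes a criterion of regularity for a linear
action of a reductive group (theorem \ref{thm:crit}). In the second
section we check its hypotheses for a symmetric pair and obtain the
conjecture (theorem \ref{thm:main}).

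\section{$\CaD$-modules and the Euler vector field}

\subsection{Regular holonomic modules}

Let $V$ be a complex vector space with linear coordinates
$(x_1,\dots,x_n)$, and let $E=\sum x_i\partial_{x_i}$. We write $\C[V]$
for the ring of polynomials and $D$ for the Weyl algebra of $V$. We write
$\CO$ and $\CaD$ for the sheaves of holomorphic functions and of
holomorphic differential operators. The symmetric algebra $S(V)$ is the
ring of operators with constant coefficients.

Let $K$ be a connected reductive algebraic group acting linearly on $V$
with determinant $1$. An element $a$ of its Lie algebra $\kk$, acting by
the matrix $(a_{ij})$, defines the vector field
$\tau(a)=-\sum a_{ij}x_j\partial_{x_i}$. For $d\ge1$, let
$S(V)^K_{\ge d}$ be the span of the homogeneous invariants of degree at
least $d$. Its set of zeros in $V^*$ does not depend on $d$ and is the
\textsl{null cone} of $V^*$.

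We use the following standard facts on regularity.
\begin{itemize}
\item[(R1)] Regular holonomic modules, algebraic or analytic, are stable
under coherent subquotients and extensions. If $M$ is an algebraic
regular holonomic $D$-module, then $\CaD\otimes_DM$ is regular holonomic
in the sense of Kashiwara--Kawai (\cite{KK}, \cite[chapter 6]{HTT}).
\item[(R2)] The cohomology modules of the direct and inverse images of an
algebraic regular holonomic module are regular holonomic
\cite[chapter 6]{HTT}.
\item[(R3)] On a smooth algebraic $K$-variety, a coherent equivariant
module whose support is a finite union of orbits is regular holonomic
(\cite[part II]{HOT}, see also \cite[theorem 11.6.1]{HTT}).
\end{itemize}

\subsection{Homogeneous systems}

The results of this subsection are known. The Fourier transform
$\widehat M$ of a $D$-module $M$ is the same vector space, viewed as a
module over the Weyl algebra of $V^*$ through
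$x_i=\partial_{\xi_i}$ and $\partial_{x_i}=-\xi_i$. The next lemma is
Brylinski's theorem \cite[\S7]{BRY} (see also \cite{IT}). We include a
proof, based on his idea of using the Radon transform, to show that it
requires only (R1) and (R2).

\begin{lemm}\label{lem:bry}
Let $M$ be a finitely generated $D$-module on which $E$ is locally
finite. If $\widehat M$ is regular holonomic, so is $M$.
\end{lemm}

\begin{proof}
Let $R$ be the cohomology in degree $0$ of the direct image of
$\C[V]\otimes\widehat M$ by the map
$(x,\xi)\mapsto(x,t)=(x,\langle x,\xi\rangle)$. It is regular holonomic
on $V\times\C$. Factoring the map through its graph, we see that $R$ is
the quotient of $\C[x,s]\otimes\widehat M$ by the images of the operators
$\partial_{\xi_i}-sx_i$. The operators $\partial_t$, $t$ and
$\partial_{x_i}$ act respectively by $s$, by
$\langle x,\xi\rangle-\partial/\partial s$ and by
$\partial/\partial x_i-s\xi_i$. Hence $R/(s-1)R\simeq M$ as a $D$-module.
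Moreover $\partial_tt$ sends the class of $g(x)s^k\otimes v$ to that of
$-g(x)s^k\otimes(E+k)v$. So $R$ is the direct sum of the generalized
eigenspaces $R^\alpha$ of $\partial_tt$. These are $D$-modules, and
$tR^\alpha\subset R^{\alpha+1}$. It is enough to prove that a finitely
generated $D$-submodule $Q$ of $R^\alpha$ is regular holonomic.

By (R2), the $D$-modules $R/(t-1)R$ and $\ker(t:R\to R)$ are regular
holonomic, hence so is $\ker t^j$ for all $j$. If $r\in Q$ is equal to
$(t-1)r'$, the component of $r'$ in $R^{\alpha+j}$ is $-t^jr$ for
$j\ge0$, so $t^jr=0$ for large $j$. Thus the kernel of $Q\to R/(t-1)R$,
which is finitely generated, lies in some $\ker t^j$. We conclude by (R1).
\end{proof}

\begin{prop}\label{prop:homog}
Assume that the null cone of $V^*$ is a finite union of orbits. For any
$d\ge1$ and any nonzero polynomial $b$, the module
$$M_{d,b}=D\big/\big(D\tau(\kk)+DS(V)^K_{\ge d}+Db(E)\big)$$
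is regular holonomic.
\end{prop}

\begin{proof}
The ideal is $K$-stable and contains $\tau(\kk)$, so $M_{d,b}$ is
equivariant. As $\kk$ acts with trace $0$, the Fourier transform takes
$\tau(a)$ to the vector field of the dual action. Hence
$\widehat M_{d,b}$ is equivariant. It is supported by the null cone, so
it is regular holonomic by (R3). Finally $E$ is locally finite on
$M_{d,b}$, since $b(E-k)Q=Qb(E)$ when $Q\in D$ satisfies $[E,Q]=kQ$.
Lemma \ref{lem:bry} applies.
\end{proof}

\subsection{The method of Frobenius}\label{sec:frob}

Let $A$ be an $m\times m$ matrix with entries in $\C[V]^K$, and let
$\Sigma$ be the set of eigenvalues of $A(0)$. Choose an integer $d\ge1$
such that
\begin{equation}\label{eq:gap}
(\Sigma+k)\cap\Sigma=\emptyset\quad\text{for all integers }k\ge d.
\end{equation}
The operator $T=E+A$ acts on the space $W$ of $K$-invariant entire maps
from $V$ to $\C^m$.

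\begin{lemm}\label{lem:frob}
There is a nonzero polynomial $b$ with roots in $\Sigma$ such that each
vector of $\C^m$ is the value at $0$ of some $f\in W$ with $b(T)f=0$.
\end{lemm}

\begin{proof}
Let $W_d\subset W$ be the $T$-stable subspace of maps vanishing to order
at least $d$ at $0$. We first show that $(T-c)W_d=W_d$ for $c\in\Sigma$.
Decompose $A=A_0+\dots+A_p$ and $g=\sum_{k\ge d}g_k\in W_d$ into
homogeneous components. Using \eqref{eq:gap}, define $h_k=0$ for $k<d$ and
$$h_k=(k-c+A_0)^{-1}\Big(g_k-\sum_{j=1}^pA_jh_{k-j}\Big)
\quad\text{for }k\ge d.$$
Each $h_k$ is invariant and homogeneous of degree $k$, and $h=\sum h_k$
is a formal solution of $(T-c)h=g$. Take supremum norms on a ball
centered at $0$. We have $\norm{g_k}\le\norm g$ by Cauchy's inequality,
and $(k-c+A_0)^{-1}$ tends to $0$. So for large $k$,
$$\norm{h_k}\le\max(1,\norm{h_{k-1}},\dots,\norm{h_{k-p}}).$$
The sequence $\norm{h_k}$ is therefore bounded, and $h$ converges inside
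the ball. The radius being arbitrary, $h\in W_d$.

The space $W/W_d$ has finite dimension. Evaluation at $0$ maps it onto
$\C^m$ and takes $T$ to $A(0)$. Hence the sum $U$ of the generalized
eigenspaces of $T$ in $W/W_d$ with eigenvalue in $\Sigma$ is still mapped
onto $\C^m$. Let $b$ be the minimal polynomial of $T$ on $U$. Each vector
of $\C^m$ is equal to $g(0)$ for some $g\in W$ with $b(T)g\in W_d$. By the
first part, $b(T)g=b(T)h$ for some $h\in W_d$, and we take $f=g-h$.
\end{proof}

\begin{lemm}\label{lem:cone}
Let $\CF$ be a coherent $\CO$-module on $V$ with an action of $E$ such
that $E(gv)=E(g)v+gEv$. If the stalk $\CF_0$ is zero, then $\CF=0$.
\end{lemm}

\begin{proof}
The support $Z$ of $\CF$ is the set of zeros of its annihilator, which is
a coherent ideal stable under $E$. If $x\in Z$ and $g$ is a section of
this ideal near $x$, all derivatives of $t\mapsto g(e^tx)$ vanish at
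$t=0$. So the closed set $\{t\in\C\mid e^tx\in Z\}$ is also open, and is
equal to $\C$. Thus $Z$ contains $0$ if it is not empty.
\end{proof}

\subsection{A criterion of regularity}

\begin{theo}\label{thm:crit}
Let $\CM$ be a coherent $\CaD$-module on $V$, generated by a global
section $u$ such that $\tau(\kk)u=0$. Suppose that:
\begin{enumerate}
\item the null cone of $V^*$ is a finite union of orbits,
\item $D^Ku$ is a finitely generated $\C[V]^K$-module.
\end{enumerate}
Then $\CM$ is a quotient of $(\CaD\otimes_DM_{d,b})^m$ for some $m$, $d$
and $b$. In particular it is regular holonomic.
\end{theo}

\begin{proof}
Let $u_1,\dots,u_m$ generate $D^Ku$ over $\C[V]^K$. For $f\in\CO^m$ we
set $f\cdot\bu=\sum f_ju_j$. As $E\in D^K$, we have
$Eu_j=\sum_iA_{ij}u_i$ for a matrix $A$ with entries in $\C[V]^K$. With
the notation of section \ref{sec:frob}, this gives
$$E(f\cdot\bu)=(Tf)\cdot\bu.$$
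Recall that a finitely generated $\CO$-submodule of a coherent
$\CaD$-module is coherent. So $\CL=\sum\CO u_j$ is coherent. It is stable
under $E$ and contains $D^Ku$.

\smallskip
\textsl{New generators.} Lemma \ref{lem:frob} provides
$f^1,\dots,f^m\in W$, killed by $b(T)$, whose values at $0$ form a basis
of $\C^m$. The sections $v_i=f^i\cdot\bu$ satisfy
\begin{equation}\label{eq:gen}
\tau(\kk)v_i=0,\qquad b(E)v_i=0,
\end{equation}
and they generate $\CL_0$ over $\CO_0$. The submodule
$\sum_i\sum_{j<\deg b}\CO E^jv_i$ of $\CL$ is stable under $E$. By lemma
\ref{lem:cone}, applied to the quotient, it is equal to $\CL$. It thus
contains $u$, and the $v_i$ generate $\CM$ over $\CaD$.

\smallskip
\textsl{They are killed by $S(V)^K_{\ge d}$.} Fix $i$, let $P\in S(V)^K$
be homogeneous of degree $e\ge d$, and put $w=Pv_i$. Let $\km$ be the
maximal ideal of $\CO_0$.

We first check that the germ of $w$ lies in $\CL_0$. It lies in the
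finite $\CO_0$-module $L$ generated by the $\partial_x^\alpha u_j$ for
$|\alpha|\le e$. For $k\ge1$, write $f^i=q+r$, where $q$ is the sum of
the terms of degree less than $k+e$ in the Taylor series. As $q$ is an
invariant polynomial map, $P(q\cdot\bu)\in D^Ku\subset\CL_0$. By Leibniz's
formula, $P(r\cdot\bu)\in\km^kL$. Krull's intersection theorem in
$L/\CL_0$ gives $w\in\CL_0$.

On $(\CO_0/\km^k)^m$ the operator $T$ is block triangular with respect to
the degree, with diagonal blocks $j+A(0)$, $0\le j<k$. So the eigenvalues
of $E$ on the quotient $\CL_0/\km^k\CL_0$ are in $\Sigma+\N$. By
\eqref{eq:gap}, $b(E+e)$ is invertible on this quotient. But
$$b(E+e)w=Pb(E)v_i=0,$$
so the germ of $w$ is in $\bigcap_k\km^k\CL_0=0$. Lemma \ref{lem:cone},
applied to $\sum_{j<\deg b}\CO E^jw$, shows that $w=0$ on $V$.

\smallskip
Together with \eqref{eq:gen}, this proves that each $\CaD v_i$ is a
quotient of $\CaD\otimes_DM_{d,b}$. The theorem follows from proposition
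\ref{prop:homog} and (R1).
\end{proof}

\begin{rema}\label{rem:fourier}
The new generators are transcendental in general. If $V=\C$, $K$ is
trivial and $\partial_xu=\lambda u$ with $\lambda\ne0$, the proof replaces
$u$ by $e^{-\lambda x}u$, while the algebraic module is irregular at
infinity. Without homogeneity, lemma \ref{lem:bry} fails even at finite
distance. For example, the system
$(\partial_y-\partial_x^2)u=(x+2y\partial_x)u=0$ has the solution
$y^{-1/2}e^{-x^2/4y}$ and is irregular along $y=0$, although its Fourier
transform is the regular module of the Dirac measure of a parabola.
\end{rema}

\section{Symmetric pairs}

\subsection{Notation}

Let $\kg$ be a complex reductive Lie algebra with a non-degenerate
invariant symmetric form $\kappa$, and let $\vartheta$ be an involution
of $\kg$ which preserves $\kappa$. Its eigenspaces for $1$ and $-1$ are
denoted by $\kk$ and $\kp$. Let $K$ be the connected subgroup of the
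adjoint group with Lie algebra $\ad\kk$, which is a reductive algebraic
group. (The invariants are the same for any connected group with Lie
algebra $\kk$.)

The form $\kappa$ is non-degenerate on $\kk$ and on $\kp$. So $K$ acts on
$\kp$ with determinant $1$, and we may identify $\kp^*$ with $\kp$. We
keep the notation of the first section, with $V=\kp$.

An element $x$ of $\kp$ is called nilpotent if it belongs to $[\kg,\kg]$
and $\ad x$ is nilpotent. We need three results of Kostant and Rallis
\cite{KR}:
\begin{itemize}
\item[(K1)] An element $x\in\kp$ is nilpotent if and only if $f(x)=f(0)$
for all $f\in\C[\kp]^K$.
\item[(K2)] The nilpotent elements of $\kp$ form finitely many $K$-orbits.
\item[(K3)] A nonzero nilpotent $x\in\kp$ belongs to an
$\mathfrak{sl}_2$-triple $(h,x,x')$ with $h\in\kk$ and $[h,x]=2x$.
\end{itemize}

\subsection{Sekiguchi's conjecture}

\begin{theo}\label{thm:main}
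For every symmetric pair and every ideal $F$ of finite codimension in
$S(\kp)^K$, the module
$$\CM_F=\CaD\big/\big(\CaD\tau(\kk)+\CaD F\big)$$
is regular holonomic on $\kp$.
\end{theo}

We will apply theorem \ref{thm:crit}. Its second hypothesis is proved in
lemma \ref{lem:finite}, as a consequence of the following property of
commuting pairs.

\begin{lemm}\label{lem:pair}
If $x$ and $y$ are commuting nilpotent elements of $\kp$, then
$\varphi(x,y)=\varphi(0,0)$ for all $\varphi\in\C[\kp\times\kp]^K$.
\end{lemm}

\begin{proof}
By (K1), $\varphi(0,y)=\varphi(0,0)$. So we may assume that $x\ne0$ and
take $h$ as in (K3). Since $[x,y]=0$, the element $y$ is a sum of
eigenvectors of $\ad h$ with non-negative eigenvalues. Hence
$e^{t\ad h}(x,y)$ has a limit $(0,y_0)$ when $t\to-\infty$. By invariance
and continuity, $\varphi(x,y)$ and $\varphi(0,y)$ are both equal to
$\varphi(0,y_0)$.
\end{proof}

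\begin{lemm}\label{lem:finite}
Let $I=D\tau(\kk)+DF$. Then $D^K/I^K$ is a finitely generated
$\C[\kp]^K$-module.
\end{lemm}

\begin{proof}
For the filtration by the order, $\gr D$ is the ring $B$ of polynomials
in $(x,\xi)\in\kp\times\kp$. The symbol of $\tau(a)$ is
$-\kappa(a,[x,\xi])$. As $F$ has finite codimension, there is $l\ge1$
such that $S(\kp)^K$ is spanned by $F$ and by elements of degree less
than $l$. Each homogeneous invariant of degree at least $l$ is then the
principal symbol of an element of $F$. So $\gr I$ contains the ideal $J$
generated by the functions $\kappa(a,[x,\xi])$, $a\in\kk$, and by
$S(\kp)^K_{\ge l}$. This ideal is $K$-stable and homogeneous for the
total degree.

Let $\kn\subset\C[\kp]^K$ be the ideal of invariant polynomials in $x$
which vanish at $0$. By (K1), the zeros of $J+\kn B$ are the commuting
pairs of nilpotent elements. As $K$ is reductive, the algebra $B^K$ is
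generated by finitely many homogeneous elements of positive degree, and
$(J+\kn B)^K=J^K+\kn B^K$. By lemma \ref{lem:pair} and the
Nullstellensatz, each generator has a power in this last ideal. Hence
$B^K/(J^K+\kn B^K)$ has finite dimension, and the graded Nakayama lemma
shows that $B^K/J^K$ is finite over $\C[\kp]^K$.

Taking invariants is exact, so $\gr(D^K/I^K)=B^K/(\gr I)^K$ is a quotient
of $B^K/J^K$. It is therefore finite over $\C[\kp]^K$, and the same holds
for $D^K/I^K$ by induction on the order.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
The class $u$ of $1$ generates the coherent module $\CM_F$ and is killed
by $\tau(\kk)$. The null cone of $\kp^*\simeq\kp$ is a finite union of
orbits by (K1) and (K2). The $\C[\kp]^K$-module $D^Ku$ is a quotient of
$D^K/I^K$, so it is finitely generated by lemma \ref{lem:finite}. By
theorem \ref{thm:crit}, $\CM_F$ is regular holonomic.
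\end{proof}

\backmatter

\end{document}
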